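\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\Nm}{\mathbf{N}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\kb}{\overline{k}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{On the Points of a Curve over Number Fields of Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
A curve $C$ of genus at least two has finitely many points over each number field $L$. In 1997 Pacelli showed that Lang's conjecture, taken in all dimensions, bounds their number in terms of the genus and the degree of $L$. The known unconditional bounds involve the Mordell--Weil rank. In this paper we treat a class of curves containing the smooth plane curves of degree at least $106$ and the general curves of large genus. We prove, unconditionally, that all but boundedly many of the points generating $L$ have large height compared with the ramification of $L$. Assuming only the $abc$ conjecture in bounded degree, we deduce that $\#C(L)$ is bounded over the fields of any given degree with squarefree discriminant. Under the same assumption we show that a variety which does not dominate $C$ has a dense set of closed points over whose residue fields $C$ acquires no new points.

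\tableofcontents

\section{Introduction}
By a curve we mean a smooth, projective and geometrically integral one. Let $C$ be a curve of genus $g\geq 2$ over a number field $k$. In 1983 Faltings \cite{Fal83} proved that $C(L)$ is finite for every finite extension $L/k$, and a basic problem is to understand how this set varies with $L$.

Caporaso, Harris and Mazur \cite{CHM97} showed that Lang's conjecture on varieties of general type bounds $\#C(k)$ in terms of $g$ and $k$. Under the same conjecture Abramovich \cite{Abr95} obtained one bound for all quadratic and cubic extensions, and Pacelli \cite{Pac97} obtained one bound for all extensions of any given degree $d$. Less is known without Lang's conjecture, even when $C$ is fixed. If $d$ is less than half the gonality, then $C$ has only finitely many points of degree $d$ \cite{Fre94}. For larger $d$, the bounds of \cite{Sto19} and \cite{KRZ16} require the Jacobian to have small rank over $L$, and the bound of Dimitrov, Gao and Habegger \cite{DGH21} is exponential in that rank.

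A second problem is to find fields $L$ with $C(L)=C(k)$. In 2018 Mazur and Rubin \cite{MR18} constructed many cyclic extensions with this property. Recently Khawaja and Siksek \cite{KS25} and Mocanu and \c{T}urca\c{s} \cite{MT26} have studied how often it holds among all fields of a given degree. One can ask for more, namely that $L$ be generated by a point of a second, prescribed variety $V$. A dominant map from $V$ to $C$ is an evident obstruction, and the question is whether there is any other.

In this paper we treat both problems for curves $C$ whose diagonal has a large Seshadri constant. The main result, Theorem \ref{t:height}, is an unconditional lower bound for heights. Silverman \cite{Sil84} bounded the height of a generator of $L$ from below by a multiple of the logarithmic root discriminant, with a factor which decays like $1/d$. We show that, after discarding boundedly many points, there is a bound whose factor is large and independent of $d$. For squarefree discriminants it exceeds the upper bound predicted by Vojta's conjecture \emph{for curves}. That conjecture therefore gives the uniform bound for such fields in every degree (Theorem \ref{t:uniform}). A version of the argument in families shows that it also answers the second question (Theorem \ref{t:pencil} and Corollary \ref{c:variety}). As far as we know, neither conclusion was previously known to follow from a conjecture about curves.

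The proof uses the determinant method of Bombieri--Pila \cite{BP89}, in the $p$-adic form of Heath-Brown \cite{HB02} and Salberger \cite{Sal07}, applied at the primes that ramify in $L$. Sections are counted as in the proof of Siu's inequality \cite[Theorem 2.2.15]{Laz04}, and the arithmetic use of the negativity of the diagonal goes back to Mumford \cite{Mum65}. Sections with high vanishing are used to bound local heights in \cite{MR15} and \cite{GP24}. One-dimensional $abc$ statements were applied to varieties of higher dimension by Pasten \cite{Pas13} and Smeets \cite{Sme17}.

These results fall short of the full uniformity conjecture. The curve is fixed, hyperelliptic curves (among others) are excluded, and Theorem \ref{t:uniform} restricts the exponents in the discriminant. Moreover the applications are conditional on statement (V) below, which is the $abc$ conjecture in bounded degree. A version of \cite{BB26} refers to a proof by OpenAI of the $abc$ conjecture over number fields. We have not seen that proof and do not know whether it is uniform in fields of bounded degree, so we keep (V) as a hypothesis.

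\section{Ramified Extensions and Heights}\label{sec:statements}
\subsection{Discriminants and Vojta's inequality}
All heights are absolute and logarithmic. We fix a height $h_\omega$ on $C$ attached to the canonical bundle $\omega$, and write $h$ for the Weil height on $\PP^1$. Let $L/k$ be a finite extension with discriminant $\dd_{L/k}$. For a prime $\pp$ of $k$ that ramifies in $L$, let $e_\pp$ be the smallest ramification index greater than $1$ of a prime of $L$ above $\pp$. Put
$$\delta(L)=\frac{\log \Nm\dd_{L/k}}{[L:\QQ]},\qquad
\rho(L)=\frac{1}{[L:\QQ]}\sum_{\pp\mid\dd_{L/k}}\frac{\log\Nm\pp}{e_\pp}.$$
If $\dd_{L/k}$ is squarefree then $\delta(L)=2\rho(L)$.

For a reduced divisor $D$ on a curve and an algebraic point $y\notin D$, put $\cond_D(y)=[k(y):\QQ]^{-1}\sum\log\Nm\mathfrak{P}$. The sum is over the primes of $k(y)$ at which $y$ meets $D$ in a fixed model. Vojta's conjecture \cite{Voj98} for curves is the following statement.

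\begin{quote}
(V) Let $Y$ be a curve over a number field $k$ and $D$ a reduced divisor with $\deg\omega_Y(D)>0$. For all $d\geq1$ and $\eta>0$, the points $y\notin D$ of degree at most $d$ satisfy
$$h_{\omega_Y(D)}(y)\leq(1+\eta)\big(\delta(k(y))+\cond_D(y)\big)+O(1).$$
\end{quote}
It is equivalent to the case $Y=\PP^1$, $D=\{0,1,\infty\}$ \cite[Theorem 2.1]{Moc10}.

\subsection{Curves with a large diagonal constant}
We use additive notation for line bundles. On a power of $C$, let $K_i$ be the pullback of $\omega$ by the $i$-th projection.

\begin{defn}
Let $\Delta\subset C\times C$ be the diagonal. The \emph{diagonal constant} of $C$ is
$$\eps(C)=\sup\{\tau\geq0 \mid K_1+K_2-\tau\Delta\text{ is nef}\}.$$
\end{defn}

This number does not change under extension of $k$, and $K_1+K_2-\tau\Delta$ is ample for $0\leq\tau<\eps(C)$.

If $C$ is a smooth plane curve of degree $\nu$, then $\omega=\OO(\nu-3)$ and $\OO(1,1)-\Delta$ is generated by the $2\times2$ minors of the coordinates. Hence $\eps(C)\geq\nu-3$. For a very general curve, a theorem of Kouvidakis \cite{Kou93}, \cite[Theorem 1.5.8]{Laz04} says that $\eps(C)\geq(2g-2)/(1+g/\lfloor\sqrt g\rfloor)$. Since ampleness is an open condition, $\eps(C)>102$ on a dense Zariski open subset of the moduli space whenever $g\geq53^2$.

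We shall prove the following three theorems. The constants have not been optimized.

\begin{thm}\label{t:height}
Let $\lambda>0$ and suppose that $\eps(C)>48\lambda+6$. For every $d$ there are constants $B$ and $c$ with the following property. For every extension $L/k$ of degree $d$, at most $B$ points $y\in C(L)$ satisfy
$$k(y)=L\qquad\text{and}\qquad h_\omega(y)<\lambda\rho(L)-c.$$
\end{thm}

\begin{thm}\label{t:uniform}
Assume \textup{(V)}. Let $r\geq1$ and suppose that $\eps(C)>48r(r+1)+6$. Let $d\geq1$ and let $S_0$ be a finite set of primes of $k$. Then $\#C(L)$ is bounded as $L$ ranges over the extensions of $k$ of degree at most $d$ such that $v_\pp(\dd_{L/k})\leq r$ for all $\pp\notin S_0$.
\end{thm}

For $r=1$ the condition is $\eps(C)>102$, which holds for every smooth plane curve of degree at least $106$.

A morphism of curves $f:X\to\PP^1$ of degree $d$ is \emph{simply branched} if each geometric fibre has at least $d-1$ points. The irreducible fibres of such a morphism have squarefree discriminant outside a fixed set of primes. Taking $X=C$ shows that Theorem \ref{t:uniform} covers infinitely many fields over which $C$ does gain points.

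\begin{thm}\label{t:pencil}
Assume \textup{(V)} and suppose that $\eps(C)>102$. There is a $d_0$ with the following property. Let $X$ be a curve over $k$ and $f:X\to\PP^1$ a simply branched morphism of degree $d\geq d_0$. Then for all $u\in\PP^1(k)$ outside a thin set, $f^{-1}(u)$ is a single closed point $x_u$ and
$$C(k(x_u))=\{\psi(x_u)\mid\psi:X\to C\text{ a $k$-morphism}\}.$$
\end{thm}

\section{Subvarieties of $C^d$}\label{sec:sub}
In this section we state the two local facts on which all the proofs rest. Fix $d\geq2$ and positive rational numbers $t,\tau$ with
\begin{equation}\label{e:tau}
6(2t+1)<\tau<\eps(C).
\end{equation}
Choose a finite set $S$ of primes of $k$ such that $C$ has a smooth projective model $\mathcal{C}$ over $\OO_{k,S}$ and $K_1+K_2-\tau\Delta$ is relatively ample on $\mathcal{C}^2$. Put $P=\mathcal{C}^d$. For $i\neq j$ let $\Delta_{ij}\subset P$ be the divisor on which the $i$-th and $j$-th coordinates agree. We call these divisors the \emph{diagonals}, and write $z_{ij}$ for the canonical section of $\OO(\Delta_{ij})$.

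By a \emph{component} we mean a connected component $\HH$ of the Hilbert scheme of $P$ over $\OO_{k,S}$. It is projective over $\OO_{k,S}$. All its members have the same dimension and the same intersection numbers with line bundles on $P$.

\begin{lem}\label{l:key}
Let $\HH$ be a component whose members have dimension $n\geq1$. There are positive rational numbers $w_1,\dots,w_d$ with sum $W$, and numbers $\varphi_1,\dots,\varphi_d\in[0,1]$ with
\begin{equation}\label{e:phi}
\sum_i\varphi_i>\frac W4,\qquad\#\{i\mid\varphi_i>0\}\leq W,
\end{equation}
such that the following holds for all sufficiently large and divisible $m$. Put $M=m\sum w_iK_i$ and $b=tm$. Let $O$ be a discrete valuation ring over $\OO_{k,S}$, and let $Z\in\HH(O)$ have integral generic fibre. Then:
\begin{enumerate}
\item $H^0(Z,M)$ is generated by the image of $H^0(P,M)$, and is free of a rank $N\geq1$ depending only on $\HH$ and $m$.
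\item If the generic fibre of $Z$ is not contained in $\Delta_{ij}$, then $H^0(Z,M)$ has a basis with at least $\varphi_iN$ elements in $z_{ij}^bH^0(Z,M-b\Delta_{ij})$.
\end{enumerate}
\end{lem}

The proof is postponed to \S\ref{sec:key}. What matters is that the constant $1/4$ does not depend on $d$, on the dimension or degree of $Z$, or on how $Z$ degenerates.

For a number field $E$ and a place $v$, let $|\cdot|_v$ extend the usual absolute value on $\QQ$ and put $n_v=[E_v:\QQ_v]/[E:\QQ]$. If $k\subset E$ and $\varpi_\pp\in k$ is a uniformizer at $\pp$, then
\begin{equation}\label{e:norm}
-\sum_{v\mid\pp}n_v\log|\varpi_\pp|_v=\frac{\log\Nm\pp}{[k:\QQ]}.
\end{equation}

\begin{lem}\label{l:inertia}
Let $E/k$ be a finite Galois extension, $v$ a place of $E$ above $\pp\notin S$, and $\gamma$ an element of the inertia group of $v$. Let $F$ be an intermediate field in which $v$ has ramification index $e$ over $\pp$, and let $y\in C(F)$. Then a local equation of the diagonal of $\mathcal{C}^2$ has absolute value at most $|\varpi_\pp|_v^{1/e}$ at $(y,\gamma y)$.
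\end{lem}

\begin{proof}
Every integer $a$ of $F_v$ is congruent, modulo the maximal ideal of $F_v$, to an element of the maximal unramified subextension of $F_v/k_\pp$. Since $\gamma$ fixes that subextension, $|\gamma a-a|_v\leq|\varpi_\pp|_v^{1/e}$. The points $y$ and $\gamma y$ have the same reduction. On an affine open subset of $\mathcal{C}$ containing it, the ideal of the diagonal is generated by the elements $\xi\otimes1-1\otimes\xi$, with $\xi$ a regular function. Now take $a=\xi(y)$.
\end{proof}

\section{The Determinant}
In this section we prove Theorem \ref{t:height}. The case $d=1$ is trivial, since $\rho(k)=0$ and $h_\omega$ is bounded below. Let $d\geq2$, and choose $t>4\lambda$ and $\tau$ satisfying \eqref{e:tau}.

Given $L/k$ of degree $d$, let $\sigma_1,\dots,\sigma_d$ be its $k$-embeddings in $\kb$. For $y\in C(L)$ put
$$\yy=(\sigma_1y,\dots,\sigma_dy)\in C^d(\kb).$$
Let $\Sigma(L,c)$ be the set of the $\yy$ with $k(y)=L$ and $h_\omega(y)<\lambda\rho(L)-c$. No point of this set lies on a diagonal.

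\begin{lem}\label{l:det}
Let $\HH$ and $M$ be as in Lemma \ref{l:key}, with $m$ fixed and so large that $M$ is globally generated on $P$. There is a constant $c$ such that, for every $L$ of degree $d$ and every integral $Z\in\HH(\kb)$, some non-zero element of $H^0(Z,M)$ vanishes on $\Sigma(L,c)\cap Z$.
\end{lem}

\begin{proof}
Fix generators $s_1,s_2,\dots$ of the finite $\OO_{k,S}$-module $H^0(P,M)$. The implied constants below are independent of $L$, $Z$ and $c$.

Suppose that the conclusion fails for $L$, $Z$ and $c$. Then $Z$ lies in no diagonal, and there are points $\yy^{(1)},\dots,\yy^{(N)}$ of $\Sigma(L,c)\cap Z$ at which evaluation on $H^0(Z,M)$ is bijective. After renumbering, $s_1,\dots,s_N$ restrict to a basis of $H^0(Z,M)$. Hence
$$D=\det\big(s_a(\yy^{(l)})\big)_{1\leq a,l\leq N}$$
is a non-zero element of the tensor product of the fibres of $M$ at these points.

Let $E/k$ be a finite Galois extension which contains the fields $\sigma_iL$ and over which $Z$ is defined. At each place $v$ of $E$ give $M$ the norm $\|s(x)\|_v=|s(x)|_v/\max_a|s_a(x)|_v$, the maximum being taken over all the generators. At finite places outside $S$ this is the norm defined by the model. The associated height satisfies $h_M(\yy)=mWh_\omega(y)+O(1)$, so
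\begin{equation}\label{e:product}
mW\sum_{l=1}^Nh_\omega(y^{(l)})=-\sum_vn_v\log\|D\|_v+O(1).
\end{equation}
We have $\|D\|_v\leq N!$ at the infinite places and $\|D\|_v\leq1$ at the finite ones.

Let $\pp\notin S$ ramify in $L$, and choose a prime $\mathfrak{P}$ of $L$ above $\pp$ with ramification index $e_\pp$. For $v\mid\pp$ let $I_v$ be the non-empty set of indices $i$ such that $v$ induces $\mathfrak{P}$ through $\sigma_i$. Take $i\in I_v$. As $e_\pp>1$, the inertia group of $v$ contains an element $\gamma$ with $\gamma\sigma_i=\sigma_j$ for some $j\neq i$. By Lemma \ref{l:inertia}, a local equation of $\Delta_{ij}$ has absolute value at most $|\varpi_\pp|_v^{1/e_\pp}$ at every $\yy^{(l)}$.

Apply Lemma \ref{l:key} to the closure of $Z$ over the valuation ring of $v$. The $s_a$ are integral linear combinations of the basis which it provides, so
$$-\log\|D\|_v\geq-\frac{bN\varphi_i}{e_\pp}\log|\varpi_\pp|_v.$$
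This holds for every $i\in I_v$, and so we may replace $\varphi_i$ by its mean over $I_v$. The group $\Gal(E/k)$ is transitive on the places above $\pp$ and on the indices, and $I_{\gamma v}=\gamma I_v$. The average of these means over $v\mid\pp$ is therefore $d^{-1}\sum_i\varphi_i>W/4d$. Summing over $v$ and $\pp$ and using \eqref{e:norm} gives
$$-\sum_vn_v\log\|D\|_v\geq\frac{tmNW}{4}\rho(L)-O(1).$$
By \eqref{e:product}, some $y^{(l)}$ has height at least $\frac t4\rho(L)-O(1)\geq\lambda\rho(L)-O(1)$. This is impossible once $c$ exceeds the last implied constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:height}]
We first define finite sets $\mathcal{F}_d,\dots,\mathcal{F}_1$ of components, independently of $L$. Let $\mathcal{F}_d$ consist of the component containing $C^d$. Suppose that $\mathcal{F}_n$ has been defined, and fix a bundle $M$ as in Lemma \ref{l:det} for each $\HH\in\mathcal{F}_n$. Let $Z\in\HH(\kb)$ be integral. The zero set of a non-zero section of $M$ on $Z$ has pure dimension $n-1$, and by B\'ezout's theorem the number and the degrees of its irreducible components are bounded. Integral subvarieties of $C^d_{\kb}$ of bounded degree form a bounded family. So all the subvarieties obtained in this way lie in a finite set $\mathcal{F}_{n-1}$ of components.

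Let $c$ be the largest of the constants of Lemma \ref{l:det} for the members of $\mathcal{F}_d,\dots,\mathcal{F}_1$. By descending induction on $n$, the set $\Sigma(L,c)$ is covered by a bounded number of integral subvarieties of dimension $n$ which, for $n\geq1$, belong to components in $\mathcal{F}_n$. The case $n=0$ is the theorem.
\end{proof}

\section{The proof that $\#C(L)$ is bounded}
\begin{proof}[Proof of Theorem \ref{t:uniform}]
The discriminant of an intermediate field divides $\dd_{L/k}$, so the hypothesis on $L$ passes to intermediate fields. Their number is bounded in terms of $d$. It is therefore enough to bound the number of $y\in C(L)$ with $k(y)=L$.

If $\pp\notin S_0$ ramifies in $L$ then $e_\pp-1\leq v_\pp(\dd_{L/k})\leq r$. At the primes of $S_0$ the exponent of the discriminant is bounded in terms of $k$ and $d$. Hence
$$\delta(L)\leq r(r+1)\rho(L)+O(1).$$
Choose $\eta>0$ and $\lambda>(1+\eta)r(r+1)$ with $\eps(C)>48\lambda+6$. By (V) for $C$ and the empty divisor,
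$$h_\omega(y)\leq(1+\eta)r(r+1)\rho(L)+O(1).$$
If $\rho(L)$ exceeds a suitable constant, the right side is less than $\lambda\rho(L)-c$, and Theorem \ref{t:height} bounds the number of $y$. Otherwise $y$ has bounded height and degree, and by Northcott's theorem it lies in a fixed finite set.
\end{proof}

\section{The Fibres of a Pencil}
In this section we prove Theorem \ref{t:pencil}. Since $\eps(C)>102$, we can choose $t>8$ and $\tau$ satisfying \eqref{e:tau}. Choose $d_0\geq3$ with $(t-8)(2d_0-2)>40t$.

Let $f:X\to\PP^1$ be simply branched of degree $d\geq d_0$. Let $\mathfrak{B}$ be its branch divisor and put $U=\PP^1\setminus\mathfrak{B}$. The divisor $\mathfrak{B}$ is reduced of degree $\beta\geq2d-2$, so
\begin{equation}\label{e:beta}
t(\beta-40)>8\beta.
\end{equation}
The geometric monodromy group of $f$ is transitive and generated by transpositions, hence is $S_d$. The orderings of the fibres thus form a geometrically connected $S_d$-torsor $\widetilde U\to U$. Let $\pi:\widetilde X\to\PP^1$ be its smooth compactification. The stabilizer of a geometric point $q$ above $\mathfrak{B}$ is generated by a transposition $\theta_q$. Each ramified fibre of $\pi$ has $d!/2$ points, and all transpositions occur equally often in it.

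The quotient $\mathcal{R}=(\widetilde U\times C^d)/S_d$ is the Weil restriction of the constant family $C$ along $f^{-1}(U)\to U$. Its $k$-points are the pairs $(u,y)$ with $u\in U(k)$ and $y\in C(L_u)$, where $L_u$ is the coordinate ring of $f^{-1}(u)$. Call $u$ \emph{generic} if $L_u$ is a field whose normal closure has group $S_d$. By Hilbert's irreducibility theorem the other $u$ form a thin set. Let
$$\Sigma\subset(\widetilde X\times C^d)(\kb)$$
be the set of points $(\tilde x,\yy)$ lying above a point $(u,y)\in\mathcal{R}(k)$ with $u$ generic. By Faltings' theorem the map $\Sigma\to\PP^1(k)$ has finite fibres.

Let $\nu_\pp(u)$ be the intersection multiplicity at $\pp$ of $u$ with the closure of $\mathfrak{B}$, and put
$$\kappa(u)=\frac1{[k:\QQ]}\sum_{\nu_\pp(u)=1}\log\Nm\pp.$$
We have
\begin{equation}\label{e:count}
\kappa(u)\leq\frac1{[k:\QQ]}\sum_\pp\nu_\pp(u)\log\Nm\pp\leq\beta h(u)+O(1).
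\end{equation}
The next lemma does not use (V).

\begin{lem}\label{l:family}
Let $Y\subset(\widetilde X\times C^d)_{\kb}$ be an integral closed subvariety of dimension at least $2$ which dominates $\widetilde X$ and lies in no diagonal. For every $\eta>0$, the points of $\Sigma\cap Y$ outside a proper closed subset of $Y$ satisfy
$$h_\omega(y)\geq\frac td\Big(\frac{\beta h(u)}8-\big(\beta h(u)-\kappa(u)\big)\Big)-\eta h(u)-O(1).$$
\end{lem}

\begin{proof}
The family $Y\to\widetilde X_{\kb}$ is flat, so it defines a morphism to a component $\HH$. We apply Lemma \ref{l:key} to $\HH$ and to the local rings of $\widetilde X_{\kb}$. The direct image $\mathcal{E}$ of $M|_Y$ is a globally generated vector bundle of rank $N$, so $\deg\mathcal{E}\geq0$.

For a transposition $\theta=(i\,j)$ put $\Delta_\theta=\Delta_{ij}$, $z_\theta=z_{ij}$ and $\varphi(\theta)=\max(\varphi_i,\varphi_j)$. Let $\overline\varphi$ be the mean of $\varphi(\theta)$ over all transpositions, and let $\alpha$ be the proportion of them with $\varphi(\theta)>0$. By \eqref{e:phi},
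\begin{equation}\label{e:alpha}
\overline\varphi\geq\frac W{4d},\qquad\alpha\leq\frac{2W}d.
\end{equation}
Let $Q$ be the set of points $q$ above $\mathfrak{B}$ with $\varphi(\theta_q)>0$. Define $\mathcal{E}'\subset\mathcal{E}$ to be equal to $\mathcal{E}$ away from $Q$, and at $q\in Q$ to be generated by $\mathfrak{m}_q^b\mathcal{E}_q$ and the sections divisible by $z_{\theta_q}^b$. By Lemma \ref{l:key} its colength at $q$ is at most $b(1-\varphi(\theta_q))N$. The total colength is therefore at most $N\ell$, where
$$\ell=\frac{d!}2\,b\beta(\alpha-\overline\varphi).$$
Let $\tilde g$ be the genus of $\widetilde X$ and let $G$ be a line bundle of degree $\lceil\ell\rceil+\tilde g$. By Riemann--Roch, $\chi(\mathcal{E}'\otimes G)\geq N$. We obtain a non-zero $s\in H^0(Y,M+G)$ which, for every $q\in Q$, vanishes on the subscheme defined by $I_{\Delta_{\theta_q}}^b+I_q^b$. Here $I_q$ is the ideal of the fibre over $q$.

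These objects, and the points above $\mathfrak{B}$, are defined over a finite Galois extension $k'/k$. We spread them out away from a finite set $S'\supset S$ of primes of $k$. We enlarge $S'$ so that, outside it, $k'/k$ is unramified, the action of $S_d$ extends to the model, the points $q$ have distinct reductions, and both the relation $\pi^*\mathfrak{B}=2\sum q$ and the vanishing properties of $s$ persist.

Take $(\tilde x,\yy)\in\Sigma\cap Y$ at which $s\neq0$, and put $E=k'(\tilde x)$. Let $\pp\notin S'$ satisfy $\nu_\pp(u)=1$, and let $v\mid\pp$ be a place of $E$. Then $\tilde x$ is congruent at $v$ to a unique $q$ above $\mathfrak{B}$, and a local equation of $q$ has absolute value $|\varpi_\pp|_v^{1/2}$ at $\tilde x$. Hence $v$ is ramified in $k(\tilde x)/k$. An element of the inertia group moves $\tilde x$ by an element of $S_d$ which fixes the reduction of $q$, and therefore fixes $q$. So the inertia group in $\Gal(k(\tilde x)/k)\cong S_d$ has order $2$, and its generator $\gamma$ satisfies $\gamma\tilde x=\theta_q\tilde x$.

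Since $(u,y)$ is rational, also $\gamma\yy=\theta_q\yy$. By Lemma \ref{l:inertia}, a local equation of $\Delta_{\theta_q}$ has absolute value at most $|\varpi_\pp|_v^{1/2}$ at $\yy$. Consequently
$$\|s(\tilde x,\yy)\|_v\leq|\varpi_\pp|_v^{b/2}\qquad\text{if }q\in Q.$$
As $u$ is generic, the inertia groups of the places $v\mid\pp$ are equally distributed among the transpositions. So $q\in Q$ for a proportion $\alpha$ of these places. The remaining places contribute at least $-O(1)$ in total to the height computed from $s$. By \eqref{e:norm},
$$mWh_\omega(y)+h_G(\tilde x)\geq\frac{b\alpha}2\kappa(u)-O(1).$$
The bundle $(\deg G+1)\pi^*\OO(1)-d!\,G$ is ample, so
$$h_G(\tilde x)\leq\frac{\ell+\tilde g+2}{d!}h(u)+O(1).$$
Combining these inequalities and dividing by $mW$ gives
$$h_\omega(y)\geq\frac t{2W}\Big(\overline\varphi\beta h(u)-\alpha\big(\beta h(u)-\kappa(u)\big)\Big)-\frac{\tilde g+2}{mW\,d!}h(u)-O(1).$$
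For large $m$ the lemma follows from \eqref{e:count} and \eqref{e:alpha}.
\end{proof}

\begin{lem}\label{l:curves}
Assume \textup{(V)}. Then the Zariski closure of $\Sigma$ has dimension at most $1$.
\end{lem}

\begin{proof}
Suppose that it has an irreducible component $Y$ of dimension at least $2$. Then $\Sigma\cap Y$ is dense in $Y$, and $Y$ dominates $\widetilde X$ because $\Sigma$ has finite fibres. If a point of $\Sigma$ lies on a diagonal, then by the $2$-transitivity of $S_d$ all the coordinates of $\yy$ agree, and $y\in C(k)$. Such points lie on finitely many curves. Hence $Y$ lies in no diagonal, and Lemma \ref{l:family} applies.

By (V) for $(\PP^1,\mathfrak{B})$ we have $\cond_{\mathfrak{B}}(u)\geq(\beta-\frac52)h(u)-O(1)$. Together with \eqref{e:count} this gives
$$\kappa(u)\geq2\cond_{\mathfrak{B}}(u)-\beta h(u)-O(1)\geq(\beta-5)h(u)-O(1).$$
So, outside a proper closed subset of $Y$,
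$$h_\omega(y)\geq\Big(\frac{t(\beta-40)}{8d}-\eta\Big)h(u)-O(1).$$
On the other hand the discriminant divisor of $f$ is $\mathfrak{B}$, so $v_\pp(\dd_{L_u/k})\leq\nu_\pp(u)$ outside a fixed finite set of primes. By \eqref{e:count} and (V) for $C$,
$$h_\omega(y)\leq(1+\eta)\delta(L_u)+O(1)\leq(1+\eta)\frac\beta dh(u)+O(1).$$
For small $\eta$ these two bounds and \eqref{e:beta} show that $h(u)$ is bounded. Thus only finitely many points of $\Sigma\cap Y$ lie outside a proper closed subset of $Y$, which contradicts density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pencil}]
By Lemma \ref{l:curves}, all but finitely many points $(u,y)\in\mathcal{R}(k)$ with $u$ generic lie on finitely many integral one-dimensional subvarieties of $\mathcal{R}$ which dominate $U$. Those of degree at least $2$ over $U$ account for a thin set of $u$. One of degree $1$ is a rational point of the generic fibre of $\mathcal{R}$, that is, a point of $C(k(X))$. It is therefore given by a morphism $\psi:X\to C$, and its $k$-points satisfy $y=\psi(x_u)$.
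\end{proof}

\section{Sections vanishing along a diagonal}\label{sec:key}
In this section we prove Lemma \ref{l:key}. Intersection numbers with a member $Z$ of $\HH$ depend only on $\HH$. For $A=\sum w_iK_i$ with $w_i\geq0$ and $A^n\cdot Z>0$, put
$$a_j=\frac{n\,K_j\cdot A^{n-1}\cdot Z}{A^n\cdot Z},\qquad
\psi_i=a_i-\frac{2t+1}\tau\big(a_i+\max_ja_j\big).$$
We use repeatedly that each $K_i$ is nef and that $K_i^2=0$.

\begin{lem}\label{l:weights}
There are a set $J\subset\{1,\dots,d\}$ and positive rational numbers $w_i$, with $w_i=1$ for $i\in J$, such that $\sum_{i\in J}\psi_i>\frac14\sum_{i=1}^dw_i$.
\end{lem}

\begin{proof}
For a set $I$ of $n$ indices put $V_I=(\prod_{i\in I}K_i)\cdot Z\geq0$. For any set $J$ put $V(J)=\sum_{I\subset J}V_I$. Since $\sum K_i$ is ample, some $V_I$ is positive. Among the sets of size $\min(d,2n)$ choose $J$ with $V(J)$ maximal. Then $V(J)>0$.

First take $A=\sum_{i\in J}K_i$. Then
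$$a_j=\frac1{V(J)}\sum_{I'\subset J\setminus\{j\},\ |I'|=n-1}V_{I'\cup\{j\}}.$$
Hence $a_j\leq1$ for $j\in J$, and $\sum_{j\in J}a_j=n$. If $j\notin J$ then $|J|=2n$. For $i\in J$, exchanging $i$ with $j$ does not increase $V(J)$, so
$$\sum_{I'\subset J\setminus\{i\},\ |I'|=n-1}V_{I'\cup\{j\}}\leq a_iV(J).$$
When we sum over $i\in J$ each $I'$ is counted $n+1$ times, and we get $(n+1)a_j\leq n$. Thus $a_j\leq1$ for all $j$.

Put $\vartheta=(2t+1)/\tau$, so that $\vartheta<1/6$ by \eqref{e:tau}. As $n\geq|J|/2$,
$$\sum_{i\in J}\psi_i\geq(1-\vartheta)n-\vartheta|J|\geq\frac{1-3\vartheta}2|J|>\frac{|J|}4.$$
By continuity, the required strict inequality survives when the indices outside $J$ are given a small positive rational weight.
\end{proof}

Fix these weights. Then $A$ is ample, $M=mA$, and we put $V=A^n\cdot Z$. Let $Z\in\HH(O)$ have integral generic fibre $Z_1$ and special fibre $Z_0$. Let $i\in J$ and $j\neq i$, and suppose that $Z_1$ is not contained in $\Delta=\Delta_{ij}$. Put $z=z_{ij}$ and $\mu=(a_i+a_j)/\tau$. Write the $n$-cycle of $Z_0$ as $R+R'$, where $R'$ consists of the irreducible components contained in $\Delta$. The negativity of the diagonal limits the size of $R'$.

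\begin{lem}\label{l:negative}
$(A+tK_i)^n\cdot R'\leq\big(1-a_i+(t+1)\mu\big)V$.
\end{lem}

\begin{proof}
We have $\OO(\Delta)|_\Delta=-K_i|_\Delta$. Also $\Delta\cdot A^{n-1}\cdot(R+R')\geq0$, since this number can be computed on $Z_1$. As $K_i+K_j-\tau\Delta$ is nef,
$$K_i\cdot A^{n-1}\cdot R'=-\Delta\cdot A^{n-1}\cdot R'\leq\Delta\cdot A^{n-1}\cdot R\leq\frac{(K_i+K_j)\cdot A^{n-1}\cdot R}\tau\leq\frac{\mu V}n.$$
Since $w_i=1$, the class $A-K_i$ is nef, and $A^n=(A-K_i)^n+nK_i\cdot A^{n-1}$. Hence
$$A^n\cdot R\geq nK_i\cdot A^{n-1}\cdot R\geq(a_i-\mu)V.$$
The lemma follows from $(A+tK_i)^n\cdot R'=V-A^n\cdot R+nt\,K_i\cdot A^{n-1}\cdot R'$.
\end{proof}

Recall that the sheaves in a bounded family have finitely many Hilbert polynomials with respect to a given ample bundle, and satisfy Serre vanishing uniformly. In the next two lemmas $m$ is sufficiently large and divisible, and all bounds are independent of $O$ and $Z$. We may extend scalars to an algebraic closure when computing dimensions.

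\begin{lem}\label{l:generic}
$h^0(Z_1,M-b\Delta)\geq(1-t\mu)V\dfrac{m^n}{n!}-O(m^{n-1})$.
\end{lem}

\begin{proof}
Put $b'=b/\tau$. The bundle $b'(K_i+K_j)-b\Delta$ is globally generated. Multiplication by a general section of it shows that
$$h^0(Z_1,M-b\Delta)\geq h^0(Z_1,M-b'K_i-b'K_j).$$
Let $D_i,D_j\subset Z_1$ be the pullbacks of two general divisors in $|b'\omega|$ by the $i$-th and $j$-th projections. They are Cartier divisors, possibly empty, and $D_j$ contains no associated point of $D_i$. A section vanishing on both therefore vanishes on their sum. So the last dimension is at least
$$h^0(Z_1,M)-h^0(D_i,M)-h^0(D_j,M).$$
Now $D_i$ is a disjoint union of $b'(2g-2)$ fibres $F$ of the $i$-th projection. The fibres of the projections of all members of $\HH$ form a bounded family, so
$$h^0(F,M)=\frac{m^{n-1}}{(n-1)!}\,A^{n-1}\cdot F+O(m^{n-2}).$$
Adding up gives $h^0(D_i,M)=(ta_i/\tau)Vm^n/n!+O(m^{n-1})$, and likewise for $j$. Finally $h^0(Z_1,M)=Vm^n/n!+O(m^{n-1})$.
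\end{proof}

\begin{lem}\label{l:special}
The kernel of $z^b:H^0(Z_0,M-b\Delta)\to H^0(Z_0,M)$ has dimension at most
$$\big((A+tK_i)^n\cdot R'\big)\frac{m^n}{n!}+O(m^{n-1}).$$
\end{lem}

\begin{proof}
Let $\mathcal{T}_l\subset\OO_{Z_0}$ be the kernel of $z^l$. We claim that the sequence $\mathcal{T}_l$ is constant from some $l_0$ on, where $l_0$ depends only on $\HH$, and that the sheaves $\mathcal{T}_l/\mathcal{T}_{l-1}$ lie in a bounded family.

To see this, consider the universal subscheme over an integral locally closed subscheme of $\HH$. On it the kernels of $z^{l_0}$ and $z^{l_0+1}$ agree for some $l_0$. After shrinking the base, the cokernels of $z^l$ for $l\leq l_0+1$ are flat over it. The formation of these kernels then commutes with base change. So $\mathcal{T}_{l_0}=\mathcal{T}_{l_0+1}$ on every fibre, and the sequence is constant from there on. Noetherian induction proves the claim.

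The kernel in the lemma is $H^0(Z_0,\mathcal{T}_b\otimes\OO(M-b\Delta))$. Each $\mathcal{T}_l/\mathcal{T}_{l-1}$ is a sheaf on $\Delta$, where $M-b\Delta$ agrees with the ample bundle $m(A+tK_i)$. The dimension of the kernel is therefore at most
$$\sum_{l=1}^{l_0}h^0\big(\mathcal{T}_l/\mathcal{T}_{l-1}\otimes\OO(m(A+tK_i))\big).$$
At a generic point of $Z_0$ the section $z$ is nilpotent if the point lies in $\Delta$, and invertible otherwise. So the $n$-cycles of these sheaves add up to $R'$, and their Hilbert polynomials give the bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:key}]
For $i\in J$ we have $\psi_i\leq a_i\leq1$. By Lemma \ref{l:weights} we can choose $\varphi_i$ slightly smaller than $\psi_i$ for those $i\in J$ with $\psi_i>0$, and $\varphi_i=0$ for all other $i$, in such a way that \eqref{e:phi} holds.

Part 1 follows from Serre vanishing and base change for the universal subscheme over $\HH$. The same argument gives
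$$N=V\frac{m^n}{n!}+O(m^{n-1}),\qquad H^0(Z,M)/\varpi=H^0(Z_0,M),$$
where $\varpi$ is a uniformizer of $O$.

In part 2 we may assume that $\varphi_i>0$, so that $i\in J$. Since $Z$ is flat over $O$, the module $H^0(Z,M-b\Delta)$ is free of rank $h^0(Z_1,M-b\Delta)$, and its reduction modulo $\varpi$ injects into $H^0(Z_0,M-b\Delta)$. By Lemmas \ref{l:negative}, \ref{l:generic} and \ref{l:special}, the image of $z^bH^0(Z,M-b\Delta)$ in $H^0(Z_0,M)$ has dimension at least
$$\big(a_i-(2t+1)\mu\big)V\frac{m^n}{n!}-O(m^{n-1})\geq\psi_iN-O(m^{n-1}).$$
For large $m$ this is at least $\varphi_iN$. Choose that many elements of $z^bH^0(Z,M-b\Delta)$ with independent reductions. By Nakayama's lemma they extend to a basis of $H^0(Z,M)$.
\end{proof}

\section{Applications to varieties and to infinite extensions}
In this section we pass from pencils to arbitrary varieties. \textbf{Throughout the section we assume (V) and $\eps(C)>102$.}

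\begin{cor}\label{c:variety}
Let $V$ be a geometrically integral variety over $k$. The closed points $x\in V$ with $C(k(x))=C(k)$ are Zariski dense if and only if there is no dominant rational map from $V$ to $C$ over $k$.
\end{cor}

\begin{proof}
A dominant rational map sends all such points in its domain into the finite set $C(k)$, so they are not dense. Suppose that there is no such map. Since we may replace $V$ by any dense open subset, it is enough to find one point $x$. The case $\dim V=0$ is trivial.

Let $\dim V=1$. We may assume that $V$ is open in a curve $X$. Take a line bundle on $X$ of degree at least $\max(d_0,2g(X)+3)$. In its complete linear system, the divisors containing a divisor of the form $3p$ or $2p+2p'$ have codimension at least $2$. A general pencil, which may be chosen over $k$, therefore defines a simply branched morphism. Every $k$-morphism $X\to C$ is constant, so Theorem \ref{t:pencil} gives infinitely many closed points with $C(k(x))=C(k)$. All but finitely many lie in $V$.

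Let $\dim V\geq2$. By Bertini's theorem we may assume that $V$ is open, and dense in every fibre, in a family of curves $\mathcal{X}\to T$, where $T$ is open in an affine space. The non-constant morphisms from the fibres to $C$ are parametrized by a $T$-scheme. It is of finite type by the Riemann--Hurwitz formula, and quasi-finite by the theorem of de Franchis. It has no $k(T)$-point, since such a point would give a dominant rational map from $V$ to $C$. By Hilbert's irreducibility theorem, its fibre over some point of $T(k)$ has no $k$-point. We apply the previous case to the corresponding fibre of $V$.
\end{proof}

\begin{cor}
There is an algebraic extension $F/k$ such that:
\begin{enumerate}
\item $C(F)=C(k)$, and $C(F')\neq C(k)$ for every proper finite extension $F'/F$.
\item Every geometrically integral $F$-variety with no dominant rational map to $C$ over $F$ has a Zariski dense set of $F$-points.
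\end{enumerate}
\end{cor}

\begin{proof}
Enumerate the finite extensions $E\subset\kb$ of $k$, and the pairs $(E,V)$ with $V$ a geometrically integral affine $E$-variety, repeating each item infinitely often. We construct number fields $k=k_0\subset k_1\subset\cdots$ with $C(k_n)=C(k)$.

At an item $E$, put $k_{n+1}=k_nE$ provided that $C(k_nE)=C(k)$. At an item $(E,V)$ such that $E\subset k_n$ and $V_{k_n}$ has no dominant rational map to $C$, let $k_{n+1}$ be the residue field of a point given by Corollary \ref{c:variety} over $k_n$. In all other cases put $k_{n+1}=k_n$.

Let $F=\bigcup k_n$, so that $C(F)=C(k)$. If $C(FE)=C(k)$, then $E$ was adjoined when it was listed, which proves 1. Every dense affine open subset of a variety as in 2 descends to some $k_n$ and receives a point at a later stage, which proves 2.
\end{proof}

By \cite[\S2]{JY23}, these two properties say that $F$ is a model of the model complete theory of fields excluding $C\setminus C(k)$, introduced by Johnson and Ye. For example, take $k=\QQ$ and let $C$ be the Fermat curve of exponent $\nu\geq106$. Then (V) yields an algebraic extension of $\QQ$ which is model complete, is not large, and over which the Fermat curve of exponent $\nu$ has no points besides its rational ones.

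\end{document}
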